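\documentclass[conference,a4paper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\sloppy

\title{A Short Proof of the Rao--Prabhakaran Bound on the Oblivious
Transfer Capacity of Discrete Memoryless Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the upper bound of Rao and Prabhakaran (2014) on the
string oblivious transfer capacity of a discrete memoryless channel (DMC).
The original proof follows the tension region of the users' views through
the protocol. We read the auxiliary random variable in the bound as the
observation of an eavesdropper who cannot tell which string was chosen. The
bound then follows from a single chain of conditional entropies. Beyond the
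basic properties of entropy, we use only the inequalities of Fano and
Pinsker, and we obtain an explicit error term at every blocklength.
\end{abstract}

\section{Introduction}

In secure two-party computation, Alice and Bob evaluate a function of their
private data while revealing nothing to each other beyond its value.
Noiseless communication does not in general allow this with information
theoretic security, but a noisy channel does~\cite{CrepeauKi88}. The channel
is used to build {\em oblivious transfer} (OT), from which every other
function can be obtained~\cite{Kilian88}. In OT, Bob receives the string of
his choice out of two held by Alice. His choice stays hidden from her, and
the other string stays hidden from him.

Nascimento and Winter~\cite{NascimentoW08} introduced the OT capacity of a
DMC, the largest string length obtainable per channel use. Ahlswede and
Csisz\'ar~\cite{AhlswedeC13} bounded it from above by way of secret key
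agreement. Rao and Prabhakaran~\cite{RaoP14} proved a stronger bound, which
is the benchmark for recent protocols~\cite{SudaWY24}. Tyagi and
Watanabe~\cite{TyagiW15} gave a single-shot form of the
Ahlswede--Csisz\'ar bound for sources, again through key agreement, and
remarked that it was unclear whether their approach extends to the bound
of~\cite{RaoP14}.

The only proof of that bound known to us is the original one. It rests on
the {\em tension region} of Prabhakaran and
Prabhakaran~\cite{PrabhakaranPr14}. A functional of this region is shown not
to grow under discussion and to be subadditive over channel uses. It is then
carried from the views to the ideal outputs by robustness and continuity
lemmas, and finally evaluated for ideal OT.

Our proof needs no such functional. We add an imaginary eavesdropper, Eve,
who hears the discussion and sees a noisy version $Q$ of each channel input
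$X$, while Bob sees the output $Y$. Bob knows almost nothing about the
unchosen string, so Eve knows at most about $I(X;Q|Y)$ bits of it per channel
use. Bob knows the chosen string, so Eve lacks at most about $I(X;Y|Q)$ bits
of it per channel use. But Alice could simulate Eve, so Eve cannot tell which
string is which. What she knows of one and what she lacks of the other must
therefore add up to the length of a string, and this is the bound.

The ingredients have precedents. Using Bob's privacy to pass between the two
strings is an idea of~\cite{AhlswedeC13}. The imaginary receiver is the device
of Gohari and Anantharam~\cite{GohariA10} (see also~\cite{AbinG25}), whose
bound on secret key capacity has the same two-term shape. The estimate
involving $I(X;Y|Q)$ is the classical key agreement
converse~\cite{Maurer93,AhlswedeC93}, and we prove it with the change of
channel used by Hayashi, Tyagi and Watanabe~\cite{HayashiTW14}. Comparing
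entropies by a coupling and Fano's inequality is also a known
technique~\cite{Zhang07}. Our contribution is to see that these ideas yield
the full bound of~\cite{RaoP14} in a few lines. We do not assume any result
from these papers.

\section{Problem Statement}

We use the model of~\cite{RaoP14}. Alice holds $S_0,S_1\in\{0,1\}^m$ and Bob
holds $K\in\{0,1\}$, all three independent and uniform. We write
$\bar K=1-K$. Each user has unlimited private randomness and is
honest-but-curious. Alice can send symbols to Bob over a DMC $p(y|x)$ with
finite alphabets $\mathcal X$ and $\mathcal Y$. Before, between and after the
uses of the DMC, the users may exchange bit strings over a noiseless channel,
in any number of rounds that is finite with probability 1. Let $F$ be the
transcript of this discussion, and let $X^n,Y^n$ be the inputs and outputs of
the DMC. Logarithms are to base 2.

\begin{definition}
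A protocol with strings of length $m$ and $n$ uses of the DMC is
{\em $(n,m,\epsilon)$~secure} if Bob's output $\hat S$ satisfies
$\Pr(\hat S\neq S_K)\leq\epsilon$, and
\begin{align}
I(F,X^n;K|S_0,S_1) &\leq \epsilon, \label{eq:privB}\\
I(F,Y^n;S_{\bar K}|K) &\leq n\epsilon. \label{eq:privA}
\end{align}
\end{definition}

\begin{definition}
The {\em OT capacity} $C$ is the supremum of the rates $R$ for which there are
$(n,nR,\epsilon_n)$~secure protocols with $\epsilon_n\to0$ as $n\to\infty$.
\end{definition}

The result we reprove is the following.

\begin{theorem}[Rao and Prabhakaran~\cite{RaoP14}]\label{thm:main}
\begin{align}
C \leq \max_{p(x)}\ \min_{Q-X-Y}\ I(X;Q|Y)+I(X;Y|Q), \label{eq:main}
\end{align}
where $Q-X-Y$ denotes a Markov chain and $Q$ takes at most
$|\mathcal X||\mathcal Y|+2$ values.
\end{theorem}

Both extrema are attained, since the objective is continuous on the compact
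set of pairs $(p(x),p(q|x))$. Taking $Q$ constant and taking $Q=X$ recovers
the bound of~\cite{AhlswedeC13},
\begin{align}
C\leq\max_{p(x)}\ \min\big(I(X;Y),H(X|Y)\big). \label{eq:AC}
\end{align}

\section{Proof of Theorem 1}

Fix an $(n,m,\epsilon)$~secure protocol. For each $i$, let $p_i(q|x)$ attain
the minimum in \eqref{eq:main} for the distribution of $X_i$, and draw $Q_i$
from $p_i(\cdot|X_i)$ with fresh randomness. The {\em views} of Alice, Bob and
Eve are
\begin{gather*}
U=(S_0,S_1,X^n,F),\qquad V=(K,Y^n,F),\\
Z=(Q^n,F).
\end{gather*}
Put $\delta=\epsilon+\sqrt{2\epsilon}$. We will prove three properties.

\begin{enumerate}[(a)]
\item Eve knows little more than Bob about the unchosen string:
\[ H(S_{\bar K}|V)\leq H(S_{\bar K}|Z)+\sum_{i}I(X_i;Q_i|Y_i). \]

\item There is a random bit $J$ such that $S_J$ looks to Eve like the
unchosen string, and yet Bob nearly knows it:
\[ H(S_{\bar K}|Z)=H(S_J|Z),\qquad H(S_J|V)\leq 1+\delta m. \]

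\item Bob knows little more than Eve about $S_J$:
\[ H(S_J|Z)\leq H(S_J|V)+1+\sum_{i}I(X_i;Y_i|Q_i). \]
\end{enumerate}

By \eqref{eq:privA}, $m-n\epsilon\leq H(S_{\bar K}|V)$. Continuing with (a),
(b) and (c) gives
\begin{multline}
(1-\delta)m\leq n\epsilon+2\\
+\sum_{i=1}^n\big[I(X_i;Q_i|Y_i)+I(X_i;Y_i|Q_i)\big]. \label{eq:finite}
\end{multline}
By the choice of $p_i(q|x)$, each summand is at most the right side of
\eqref{eq:main}. The theorem follows on setting $m=nR$, dividing by $n$, and
letting $n\to\infty$ with $\epsilon=\epsilon_n\to0$.

To prove (a)--(c), we need one fact about protocols. It is the rectangle
property from communication complexity, and its short proof is in the
appendix.

\begin{lemma}\label{lem:rect}
$U-V-\hat S$ is a Markov chain. Moreover, there are functions $g,h$, depending
only on the protocol, with the following property. If $(Y_i,Q_i)$ is produced
from $X_i$ by an arbitrary memoryless channel $w_i(y,q|x)$, then the protocol
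terminates with given views $u,v,z$ (sharing one transcript) with probability
\[ g(u)\,h(v)\prod_{i=1}^n w_i(y_i,q_i|x_i). \]
\end{lemma}

\medskip
\noindent(a) Given $V$, the string $S_{\bar K}$ is a function of $U$, and $Z$
is a function of $Q^n$. Hence
\begin{align*}
H(S_{\bar K}|V)-H(S_{\bar K}|Z)
&\leq I(S_{\bar K};Z|V)\\
&\leq H(Q^n|V)-H(Q^n|U,V)\\
&\leq \sum_i\big[H(Q_i|Y_i)-H(Q_i|X_i)\big].
\end{align*}
The $i$-th summand is $I(X_i;Q_i|Y_i)$, because $Q_i-X_i-Y_i$.

\medskip
\noindent(b) We use a maximal coupling. Given $U$, let $\pi_k=\Pr(K=k|U)$ and
$\mu=\min(\pi_0,\pi_1)$. With fresh randomness, set $J=K$ with probability
$\mu/\pi_K$, and $J=\bar K$ otherwise. Then
\[ \Pr(J=j|U)=\mu+(\pi_{1-j}-\mu)=\Pr(\bar K=j|U). \]
Since $Z$ is generated from $U$ alone, $(U,Z,J)$ and $(U,Z,\bar K)$ have the
same distribution. This gives the equality in (b).

Next, $I(K;U)\leq\epsilon$ by \eqref{eq:privB}, as $K$ is independent of
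$(S_0,S_1)$. By the inequalities of Pinsker and Jensen,
\[ \Pr(J\neq K)=\E|\pi_0-\pi_1|\leq\sqrt{2I(K;U)}\leq\sqrt{2\epsilon}. \]
Thus $\Pr(\hat S\neq S_J)\leq\delta$. As $J$ is generated from $(U,K)$,
Lemma~\ref{lem:rect} gives $S_J-V-\hat S$. Fano's inequality now yields
$H(S_J|V)\leq1+\delta m$.

\medskip
\noindent(c) Since $S_J$ is a function of $U$ and the bit $J$,
\[ H(S_J|Z)-H(S_J|V)\leq I(S_J;V|Z)\leq 1+I(U;V|Z). \]
So it suffices to show that $I(U;V|Z)\leq\sum_iI(X_i;Y_i|Q_i)$.

Let $P$ be the distribution of $(U,V,Z)$. It is given by Lemma~\ref{lem:rect}
with $w_i=p_i(q|x)p(y|x)$. Let $p_i(y|q)$ be the conditional distribution of
$Y_i$ given $Q_i$, and run the same protocol over the cascade
$w_i=p_i(q|x)p_i(y|q)$ instead. The probabilities become
\[ P'(u,v,z)=\Big[g(u)\prod_ip_i(q_i|x_i)\Big]
             \Big[h(v)\prod_ip_i(y_i|q_i)\Big]. \]
They sum to at most 1 (the new run might not terminate), and they are
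positive wherever $P$ is. For fixed $z$, the first bracket depends only on $u$
and the second only on $v$. Hence $P'(u,v,z)=P'(u,z)P'(v|z)$. Taking
expectations under $P$,
\begin{align*}
&\sum_iI(X_i;Y_i|Q_i)\\
&\quad=\E\log\prod_i\frac{p(Y_i|X_i)}{p_i(Y_i|Q_i)}
 =\E\log\frac{P(U,V,Z)}{P'(U,V,Z)}\\
&\quad=I(U;V|Z)+\E\log\frac{P(U,Z)}{P'(U,Z)}
 +\E\log\frac{P(V|Z)}{P'(V|Z)}.
\end{align*}
The last two terms are a relative entropy and a conditional relative entropy,
taken against measures of mass at most 1. Both are nonnegative, which proves
(c) and the theorem. \hfill$\square$

\section{An Example}

That \eqref{eq:main} can be strictly smaller than \eqref{eq:AC} was shown
in~\cite{RaoP14} by a numerical computation for the Z-channel. Here is an
instance that can be checked by hand. The input is a pair of bits
$X=(X',X'')$, which are erased independently with probabilities $t$ and $1-t$,
where $0\leq t<1/2$. For uniform $X$ we have $I(X;Y)=H(X|Y)=1$, and the sum of
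these two quantities never exceeds 2. So \eqref{eq:AC} gives only $C\leq1$.

Now let Eve see the bit that Bob usually receives, that is, $Q=X'$. For every
$p(x)$,
\begin{align*}
I(X;Q|Y)&=H(X'|Y)\leq t,\\
I(X;Y|Q)&=tH(X''|X')\leq t.
\end{align*}
Theorem~\ref{thm:main} therefore gives $C\leq2t<1$.

\section{Discussion}

The saving over~\cite{RaoP14} has two sources. First, we fix one auxiliary
variable, $(Q^n,F)$, instead of minimizing over all auxiliary variables
attached to the views. The monotonicity, closedness and cardinality theorems
for the tension region are then not needed, and there is no quantity to track
from round to round. Second, the bit $J$ converts Bob's imperfect privacy into
a small additional decoding error. One application of Fano's inequality then
replaces the robustness and continuity lemmas and the evaluation for ideal
OT. The continuity lemma of~\cite{RaoP14} concerns a fixed pair of random
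variables, while the pair to which it is applied changes with $n$. The error
term in \eqref{eq:finite} is explicit, so no question of uniformity arises
here.

The bound for the source model announced in~\cite{RaoP14} also follows. A
protocol for a memoryless source $p(x)p(y|x)$ is a protocol for the DMC in
which Alice begins by sending $n$ independent samples from $p(x)$. Every
summand in \eqref{eq:finite} is then the minimum in \eqref{eq:main} for that
$p(x)$.

Our argument relies on the symmetry between the two strings in OT. It does not
replace the tension region in the general secure sampling problems
of~\cite{PrabhakaranPr14}, where no such symmetry need be present.

\appendix

\begin{proof}[Proof of Lemma~\ref{lem:rect}]
Fix $u=(s_0,s_1,x^n,f)$, $v=(k,y^n,f)$ and $z=(q^n,f)$. Sample in advance the
response of the $i$-th channel to each possible input. The run terminates with
views $u,v,z$ exactly when the following three events occur.
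\begin{enumerate}[(i)]
\item Alice's strings are $s_0,s_1$, and her private randomness is such that,
if handed Bob's messages from $f$, she would send her messages in $f$ and the
inputs $x^n$.
\item Bob's bit is $k$, and his private randomness is such that, if handed
$y^n$ and Alice's messages from $f$, he would send his messages in $f$.
\item For each $i$, the $i$-th channel responds to $x_i$ with $(y_i,q_i)$.
\end{enumerate}
These events depend on independent sources of randomness. Let $g(u)$ and
$h(v)$ be the probabilities of the first two, which do not involve the
channels. The third has probability $\prod_iw_i(y_i,q_i|x_i)$, and the formula
follows. Requiring also that $\hat S=\hat s$ changes only event (ii). Hence
$\Pr(\hat S=\hat s|U=u,V=v)$ does not depend on $u$.
\end{proof}

\end{document}
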